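\documentclass{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\W}{\widehat{\mathbb{W}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ind}[1]{1_{\{#1\}}}
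\newcommand{\Li}{L^{\infty-}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\title{Rational Malliavin weights for signatures without non-degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abi Jaber, Rey and Sotnikov showed that integration by parts for a finite linear functional of the time-augmented Brownian signature yields a weight that is a rational function of the signature, under non-degeneracy and integrability assumptions. We replace these assumptions by a necessary and sufficient condition. For every order of differentiation and every $p\in[1,\infty)$, a rational weight exists in $L^p$ if and only if a weight of any kind exists in $L^r$ for some $r>p$. The rational weight may use finitely many additional Brownian components. One can take $r=p$ when $p=1$, but not in general. Rational weights also approximate the weight of minimal norm. Even when no weight exists, a rational formula holds after a correction at finitely many points. As an application, we prove that two weights proposed for Greeks in the signature volatility model have moments of all orders.
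\end{abstract}

\begin{description}
\item[Mathematics Subject Classification (2020):] 60H07, 60L10, 14E15, 91G60.
\item[Keywords:] Path signatures, Malliavin weights, Resolution of singularities, Greeks.
\end{description}

\section{Introduction}

The derivative of $\E[f(G^\theta)]$ in a parameter $\theta$ is formally $\E[f'(G)F]$, with $F=\partial_\theta G^\theta$. To handle irregular functions $f$, one looks for a random variable $\pi$ such that, for all test functions $f$,
\begin{equation}\label{eq:ibp}
\E\big[f^{(k)}(G)F\big]=\E\big[f(G)\pi\big].
\end{equation}
Malliavin calculus produces such weights when $G$ is non-degenerate \citep{Nualart}, and they have been used to compute Greeks since \citet{F99}.

\citet{ARS} found a class in which the weight can be computed algebraically. Let $\cP$ be the set of finite linear functionals of the time-augmented Brownian signature at time $T$, and let $\cR$ be the set of their ratios. Their Theorem~6.8 takes $G\in\cP$ and $F\in\cR$, and gives \eqref{eq:ibp} for $k=1$ with an explicit $\pi\in\cR$. It requires a direction $h$, with components $h^i=\D^iH_i$ for some $H_i\in\cP$, such that
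\begin{equation}\label{eq:hyp}
\langle\D G,h\rangle\neq0\ \text{a.s.},\qquad
\frac{F}{\langle\D G,h\rangle}\in\mathbb D^{1,2},\qquad
\frac{Fh}{\langle\D G,h\rangle}\in\operatorname{Dom}\delta .
\end{equation}
These assumptions cannot simply be dropped, since there is no weight for $G=(W^1_T)^2$ and $F=1$. Nor are they necessary: in Example~\ref{ex:laplace} a bounded weight exists, while \eqref{eq:hyp} fails for every such $h$. We therefore ask:
\begin{center}
\textit{If a Malliavin weight exists at all, can it be chosen rational in the signature,\\ and with the same integrability?}
\end{center}

Theorem~\ref{thm:main} answers this for all $G\in\cP$, all integrable $F\in\cR$, all $k$ and all finite $p$, when additional Brownian components are allowed. The answer is yes, except at an endpoint exponent, where we give a counterexample. Theorem~\ref{thm:uncond} gives a formula that holds even if no weight exists. Theorem~\ref{thm:first} shows that additional components are not needed for integrable first-order weights when $F\ge0$.

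The proofs write $G$ as a polynomial in the log-signature, which is itself non-degenerate. We resolve the singularities of this polynomial and integrate by parts along vector fields tangent to the resulting divisor. The weight obtained in this way has poles on finitely many level sets of $G$. We then correct it with rational unbiased estimators of its own conditional expectation.

Several ingredients come from earlier work. Non-degeneracy of truncated signatures goes back to \citet{KS85,KS87}; see \citet{BFO} for fractional Brownian motion and \citet{BJA} for linear independence of time-augmented signature components. \citet{F01} identified the weight of minimal variance as a conditional expectation. The use of resolution of singularities to obtain expansions in powers and logarithms is due to \citet{Atiyah} and \citet{Jeanquartier}, and equation \eqref{eq:ode} below is a variant of the functional equation of \citet{Bernstein}. Continuity and integrability of densities of polynomial images are related to the exponents of a resolution by \citet{AA}, \citet{Reiser} and \citet{GHS}. On Wiener space, \citet{HMP} and \citet{Mold} prove non-degeneracy for other families of chaos variables, and \citet{AGG} construct polynomial Stein operators for Gaussian polynomials. To our knowledge, the existence of rational weights for degenerate functionals has not been studied.

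Two limitations should be noted. We do not know whether the additional components in Theorem~\ref{thm:main} can always be avoided. Also, our weights depend on a resolution of singularities, and we make no claim about their numerical cost.

\paragraph{Outline.} Section~\ref{sec:summary} states the results. Section~\ref{sec:logsig} studies the log-signature. Section~\ref{sec:ibp} proves Theorems~\ref{thm:uncond} and~\ref{thm:first}, and Section~\ref{sec:Lp} proves Theorem~\ref{thm:main}. Section~\ref{sec:greeks} treats the signature volatility model. Appendix~\ref{app} proves a small-ball estimate.

\section{Summary of main results}\label{sec:summary}

\subsection{Notations}

Fix $T>0$ and a $d$-dimensional Brownian motion $W$. We write $\D$ for the Malliavin derivative, $\delta$ for its adjoint, and $\langle\D A,\D B\rangle$ and $\|\D A\|$ for the scalar product and norm in $L^2([0,T],\R^d)$. We set $\Li=\bigcap_{r<\infty}L^r$. The space $C^k_b$ consists of the functions that are bounded and continuous together with their first $k$ derivatives.

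\paragraph{Signature functionals.} Let $\W_{s,t}$ be the Stratonovich signature of $u\mapsto(u,W_u)$ over $[s,t]$, and $\W_t=\W_{0,t}$. Its coordinates $\W^w_t$ are indexed by words in the letters $\mathbf0,\mathbf1,\dots,\mathbf d$, where $\mathbf0$ stands for time. The algebra $\cP$ consists of the variables $\langle\ell,\W_T\rangle$, where $\ell$ is a finite linear combination of words. The degree of $\ell$ is the length of its longest word. We use the following facts \citep[Corollaries 4.7, 5.15 and 6.4, Proposition 5.9]{ARS}. Each element of $\cP$ has a finite chaos expansion, and for $A,B\in\cP$,
\begin{equation}\label{eq:facts}
\D^i_t\W_T=\W_t\otimes\mathbf i\otimes\W_{t,T},\qquad \langle\D A,\D B\rangle\in\cP,\qquad \delta\D A\in\cP .
\end{equation}
A non-constant element of $\cP$ has a density (see Section~\ref{sec:logsig}), so $\cR$ is the field of fractions of $\cP$. We fix further independent Brownian motions $W^{d+1},W^{d+2},\dots$, and let $\cR_\infty$ be the union over $d'\ge d$ of the fields $\cR$ built on $(W^1,\dots,W^{d'})$.

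\paragraph{Weights.} Throughout, $G\in\cP$ is non-constant and $F\in\cR\cap L^1$. A \emph{weight of order $k\ge1$} is an integrable random variable $\pi$ satisfying \eqref{eq:ibp} for all $f\in C_b^k$. We denote by $g_R$ the density of the signed measure $\E[R\ind{G\in\cdot}]$, on any open set where this measure is locally finite. We put $\mu=g_1$ and $\nu=g_F$. Then $\pi$ is a weight if and only if $g_\pi=(-1)^k\nu^{(k)}$ as distributions on $\R$. All weights thus have the same conditional expectation
\[
\pi^\star=\E[\pi\mid G]=(-1)^k\,\frac{\nu^{(k)}}{\mu}(G),
\]
which is the weight of smallest norm in every $L^p$.

\subsection{Main results}

\paragraph{Existence and optimality of rational weights.}
\begin{theorem}\label{thm:main}
Let $k\ge1$ and $1\le p<\infty$.
\begin{enumerate}
\item[(a)] There is a weight of order $k$ in $\cR_\infty\cap L^p$ if and only if there is a weight of order $k$ in $L^r$ for some $r>p$.
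\item[(b)] If $p=1$ or $F=1$, these conditions hold as soon as there is a weight of order $k$ in $L^p$.
\item[(c)] If they hold, then $\pi^\star$ is the limit in $L^p$ of weights in $\cR_\infty$.
\end{enumerate}
\end{theorem}

By (c) with $p=2$, once a square-integrable rational weight exists, restricting to rational weights does not increase the infimum of the variance. The condition $r>p$ in (a) cannot be relaxed: Example~\ref{ex:endpoint} has a weight in $L^2$ and no rational weight in $L^2$.

\paragraph{A formula without assumptions.} Let $\Sigma(G)$ be the set of \emph{degenerate levels} of $G$, that is, of the $c\in\R$ such that $\ind{|G-c|<\eps}\|\D G\|^{-1}\notin\Li$ for every $\eps>0$.

\begin{theorem}\label{thm:uncond}
There are a finite set $\Sigma\subset\R$ and variables $Z_1,Z_2,\ldots\in\cR$ such that, with $b(x)=\prod_{c\in\Sigma}(x-c)$,
\begin{equation}\label{eq:uncond}
\E\big[f^{(k)}(G)F\big]=\E\Big[\frac{f(G)}{b(G)^k}\,Z_k\Big]
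\end{equation}
for all $k\ge1$ and all $f\in C^k_b$ such that $f,\dots,f^{(k-1)}$ vanish on $\Sigma$. If $F\in L^r$ with $1\le r<\infty$, then $Z_k\in L^r$. The set $\Sigma(G)$ is finite, and one can take $\Sigma=\Sigma(G)$ when $F\in\cP$.
\end{theorem}

A general $f$ is reduced to this case by interpolation. For $k=1$, fix $\varphi_c\in C_c^\infty(\R)$ equal to $1$ at $c$ and to $0$ on the rest of $\Sigma$. Then, for every $f\in C^1_b$,
\[
\E[f'(G)F]=\E\Big[\frac{f(G)-\sum_cf(c)\varphi_c(G)}{b(G)}\,Z_1\Big]+\sum_{c\in\Sigma}f(c)\,\E[\varphi_c'(G)F].
\]
The right-hand side contains no derivative of $f$, and its integrands have all the moments that $F$ has.

\paragraph{First-order weights in the original class.}
\begin{theorem}\label{thm:first}
Assume that $F\ge0$ or that $g_{|F|}$ is locally bounded. The following are equivalent: (i) there is a weight of order $1$; (ii) there is a weight of order $1$ in $\cR$; (iii) $\nu$ has a continuous version.
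\end{theorem}

For $F=1$, a first-order formula with a weight in $\cR$ therefore holds exactly when $G$ has a continuous density.

\section{Properties of the log-signature}\label{sec:logsig}

\subsection{Non-degeneracy}

The following estimate is of a type due to \citet{KS85}. We give a proof in Appendix~\ref{app}.

\begin{lemma}\label{lem:gram}
For each $N$ there is a random variable $\Lambda_N>0$ with $\Lambda_N^{-1}\in\Li$ such that $\int_0^T\langle\ell,\W_t\rangle^2dt\ge\Lambda_N|\ell|^2$ for all $\ell$ of degree at most $N$.
\end{lemma}

Fix $N\ge1$ and work in the tensor algebra truncated at level $N$. For a word $w=w_1\cdots w_m$, put $\ad_w=\ad_{w_1}\cdots\ad_{w_m}$. The elements $\ad_w(\mathbf i)$ with $i\ge1$ span the Lie ideal $\mathfrak n$ generated by $\mathbf1,\dots,\mathbf d$, which we identify with $\R^n$. Since the logarithm of a signature is a Lie element,
\[
\W_T=\exp(T\mathbf0+Y),\qquad Y=(Y_1,\dots,Y_n)\in\mathfrak n .
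\]
Each $Y_l$ belongs to $\cP$, and each $\langle\ell,\W_T\rangle$ with $\ell$ of degree at most $N$ is a polynomial in $Y$.

\begin{proposition}\label{prop:nondeg}
The Malliavin matrix $\Gamma$ of $Y$ satisfies $(\det\Gamma)^{-1}\in\Li$.
\end{proposition}

\begin{proof}
By \eqref{eq:facts} and Chen's identity,
\begin{equation}\label{eq:zeta}
\D^i_t\W_T=\zeta^i_t\otimes\W_T,\qquad \zeta_t^i=\W_t\otimes\mathbf i\otimes\W_t^{-1}=\sum_w\W_t^w\ad_w(\mathbf i).
\end{equation}
Differentiating the exponential gives $\zeta^i_t=J\,\D^i_tY$, where $J=\sum_{m\ge0}\ad^m_{T\mathbf0+Y}/(m+1)!$ acts on $\mathfrak n$ with determinant $1$. For $v\in\mathfrak n$, Lemma~\ref{lem:gram} yields
\[
\langle J\Gamma J^\top v,v\rangle=\sum_i\int_0^T\langle v,\zeta_t^i\rangle^2dt\ge\Lambda_N\sum_{i,w}\langle v,\ad_w(\mathbf i)\rangle^2\ge c\Lambda_N|v|^2
\]
for a constant $c>0$. Hence $\det\Gamma\ge(c\Lambda_N)^n$.
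\end{proof}

It follows that $Y$ has a density $q$ in the Schwartz class, and that the algebra $\cA=\cP[1/\det\Gamma]$ is contained in $\cR\cap\mathbb D^\infty$ \citep[Section 2.1]{Nualart}. Set
\[
\eta_l=\sum_{l'}(\Gamma^{-1})_{ll'}\D Y_{l'},\qquad \partial_lA=\langle\D A,\eta_l\rangle,\qquad\beta_l=\delta(\eta_l).
\]
By \eqref{eq:facts}, $\beta_l\in\cA$ and $\partial_l$ is a derivation of $\cA$. It extends to $\cR$ by the quotient rule, and acts on functions of $Y$ as $\partial/\partial y_l$. Duality gives
\begin{equation}\label{eq:basic}
\E[(\partial_l\phi)(Y)A]=\E[\phi(Y)(\beta_lA-\partial_lA)],\qquad\phi\in C_c^\infty(\R^n),\ A\in\cA .
\end{equation}

We choose $N$ so large that $G=P(Y)$ and $F=\Phi(Y)$, with $P$ a polynomial and $\Phi$ a rational function. Since $P$ is non-constant, $G$ has a density. Moreover,
\begin{equation}\label{eq:small}
\sup_{x\in\R}\E|G-x|^{-\eps}<\infty\qquad\text{for }0<\eps<1/\deg P .
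\end{equation}
Indeed, after a linear change of variables, $P$ is a constant multiple of a monic polynomial of degree $\deg P$ in $y_1$. Factor $P-x$ in this variable, and use H\"older's inequality and the decay of $q$.

\subsection{Integrability of rational functions}

Let $U=\{q>0\}$, viewed as an open subset of the real projective space $\R\PP^n$. Taking $A=1$ in \eqref{eq:basic} gives $\nabla q=-\E[\beta\mid Y=\cdot]\,q$, so that
\begin{equation}\label{eq:score}
(|\nabla q|/q)(Y)\in\Li .
\end{equation}
The gradient of $(q+\eps)^{1/r}$ is therefore bounded in $L^r(\R^n)$, uniformly in $\eps$. For $r>n$, Morrey's inequality gives $q(y)\le C_r|y-y'|^{r-n}$ whenever $q(y')=0$; this argument is classical, see \citet{BC}. Together with the rapid decay of $q$, it shows that, for a Riemannian distance on $\R\PP^n$,
\begin{equation}\label{eq:flat}
q(y)\le C_m\operatorname{dist}(y,\R\PP^n\setminus U)^m\qquad\text{for all }m .
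\end{equation}

\paragraph{Resolution of singularities.} We use the theorem of \citet{Hironaka} in the following form; see \citet[Chapter 3]{Kollar}. Let $M_1$ be a smooth projective variety over $\R$, $\Delta_1$ a possibly empty simple normal crossing divisor, and $H\subsetneq M_1$ a closed subset. Then there is a birational morphism $M\to M_1$, with $M$ smooth and projective, that is an isomorphism outside $H$, and under which the preimage $\Delta$ of $\Delta_1\cup H$ is a simple normal crossing divisor.

Near a real point of $M$ there are regular local coordinates $u_1,\dots,u_n$ in which each component $E$ of $\Delta$ through that point is a coordinate hyperplane $\{u_E=0\}$. A rational function without zeros or poles off $\Delta$ is locally a unit times a Laurent monomial in the $u_E$. Given such a resolution $\tau\colon M\to\PP^n$, we let $M_U$ be the set of real points above $U$. A component $E$ is \emph{visible} if it meets $M_U$. We write $j_E=1+\ord_E(\tau^*dy)$, which is at least $1$ for visible $E$.

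\begin{lemma}\label{lem:loc}
Let $\psi$ be a rational function and $r\ge1$. If $|\psi|^r$ is locally integrable on $U$, then $\psi(Y)\in L^{r'}$ for some $r'>r$. In particular, each element of $\cR_\infty\cap L^r$ belongs to some $L^{r'}$ with $r'>r$.
\end{lemma}

\begin{proof}
Assume $\psi\ne0$. Resolve the union of the hyperplane at infinity and the zero sets of the numerator and denominator of $\psi$. Near each real point of $M$, the measure $|\psi|^{r'}|\tau^*dy|$ is comparable to $\prod_E|u_E|^{r'\ord_E\psi+j_E-1}du$. A visible component contains a point of $M_U$ lying on no other component. Integrability near this point gives $r\ord_E\psi+j_E>0$. These finitely many inequalities persist for some $r'>r$. If $E$ is not visible, its real points are mapped outside $U$, so \eqref{eq:flat} gives $q\circ\tau=O(|u_E|^m)$ for every $m$. Thus $|\psi|^{r'}q\,|\tau^*dy|$ is integrable near each point of the compact real locus of $M$. The last assertion follows by enlarging $d$ and $N$, since $q$ is locally bounded below on $U$.
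\end{proof}

\section{Integration by parts without non-degeneracy}\label{sec:ibp}

\subsection{Logarithmic vector fields}

We may assume $F\ne0$. Let $Q$ be a non-zero polynomial divisible by the denominator of $\Phi$, and let $M_1\to\PP^n$ resolve the closure of $\{Q=0\}$. The resulting divisor cuts $M_1$ into finitely many smooth strata, one of which is its complement. Consider the restrictions of $P$ to the real points of these strata above $U$. By the algebraic Sard theorem they have finitely many critical values. Let $\Sigma\subset\R$ be any finite set containing these values, and put $b(x)=\prod_{c\in\Sigma}(x-c)$.

Next, resolve the closure of $\{b(P)=0\}$ in $M_1$. We obtain $\tau\colon M\to\PP^n$ and a divisor $\Delta$, which above affine space is the zero set of $Q\,b(P)$. From now on, $E$ ranges over the visible components of $\Delta$. Put $a_E=\ord_Eb(P)$. We call $E$ \emph{horizontal} if $a_E=0$. Otherwise $E$ is \emph{vertical}, and $P$ has a constant value $c_E\in\Sigma$ on $E$.

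A vector field is \emph{logarithmic} if it is locally a combination, with regular coefficients, of the $u_E\partial_{u_E}$ and of the derivatives in the remaining coordinates. Let $\cO$ be the ring of rational functions regular at every point of $M_U$. Let $\cT$ be the $\cO$-module of rational vector fields that are logarithmic at every point of $M_U$.

\begin{definition}
A field $\xi\in\cT$ is \emph{radial along $E$ with rate $\kappa\in\R$} if, near each point of $E\cap M_U$, the field $\xi-\kappa u_E\partial_{u_E}$ is $u_E$ times a logarithmic field.
\end{definition}

\begin{lemma}\label{lem:fields}
For every $\xi\in\cT$ we have $\xi P/b(P)\in\cO$. There is $\xi_\star\in\cT$ with $\xi_\star P=b(P)$. For each $E$ there is $\zeta_E\in\cT$ that is radial along $E$ with rate $1$.
\end{lemma}

\begin{proof}
Near a point where $P=c\in\Sigma$, the function $P-c$ is a unit times a monomial, so $\xi P/(P-c)$ is regular. This proves the first claim.

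Removing the quadric $\sum z_i^2=0$ from a projective embedding of $M$ leaves an affine variety $M^\circ$ that contains all real points. On $M^\circ$, the sheaf of logarithmic fields is generated by finitely many global sections $\xi_1,\dots,\xi_m$. The functions $h_l=\xi_lP/b(P)$ have no common zero in $M_U$. Indeed, at a point of a vertical component $E$, the function $u_E\partial_{u_E}P/b(P)$ takes the value $a_E/b'(c_E)\ne0$. At a point where $P\notin\Sigma$, the varieties $M$ and $M_1$ agree locally, logarithmic fields span the tangent space of the stratum, and $P$ is not critical on that stratum. Take $\xi_\star=\sum_lh_l\xi_l/\sum_lh_l^2$.

Finally, a change of adapted coordinates alters $u_E\partial_{u_E}$ only by $u_E$ times a logarithmic field. These local fields therefore define a section of the restriction to $E$ of the sheaf of logarithmic fields. Since $M^\circ$ is affine, this section lifts to a global section $\zeta_E$ on $M^\circ$.
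\end{proof}

For $\zeta\in\cT$ and $m\in\{0,1\}$, set
\[
\zeta^{[m]}=\zeta+\Big(m-\frac{\zeta P}{b(P)}\Big)\xi_\star\in\cT,\qquad\text{so that}\qquad\zeta^{[m]}P=m\,b(P).
\]
Suppose that $\zeta$ is radial along $E$ with rate $\kappa$. On $E$, the function $\zeta P/b(P)$ equals $\kappa a_E/b'(c_E)$ if $E$ is vertical, and $0$ if $E$ is horizontal. Whenever this constant is $m$, the field $\zeta^{[m]}$ is again radial along $E$ with rate $\kappa$.

\subsection{The adjoint operators}

For a family of integers $\be=(e_E)$, let $\cO_\be$ be the set of rational functions $\psi$ such that, near each point of $M_U$,
\begin{equation}\label{eq:Oe}
\tau^*(\psi\,dy)=h\prod_Eu_E^{e_E-1}\,du\qquad\text{with $h$ regular.}
\end{equation}
Let $\cB_\be\subset\cR$ be the span of the variables $\psi(Y)A$ with $\psi\in\cO_\be$ and $A\in\cA$. With $\bj=(j_E)$ and $\ba=(a_E)$, we have $\cO_\bj=\cO$ and $b(G)\cB_\be=\cB_{\be+\ba}$. We write $\cB=\cB_\bj$. For $\xi=\sum_l\xi^l\partial/\partial y_l\in\cT$, define a linear operator on $\cR$ by
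\[
\xi^*R=\sum_l\big(\beta_l\,\xi^l(Y)R-\partial_l(\xi^l(Y)R)\big).
\]

\begin{proposition}\label{prop:adj}
Let $\xi\in\cT$.
\begin{enumerate}
\item[(i)] If $r\ge1$ and $r(e_E-j_E)+j_E>0$ for all $E$, then $\cB_\be\subset L^r$. In particular $\cB\subset\Li$, and $\cB_\be\subset L^r$ for some $r>1$ if all $e_E\ge1$.
\item[(ii)] We have $\xi^*\cB_\be\subset\cB_\be$. Suppose that $\xi$ is radial along each $E$ in a set $\mathcal C$, with rates $\kappa_E$ such that $\kappa_Ee_E=\kappa$ does not depend on $E\in\mathcal C$. Then $(\xi^*+\kappa)\cB_\be\subset\cB_{\be+1_{\mathcal C}}$.
\item[(iii)] Let $f\in C_c^\infty(\R)$ and $R\in\cB_\be$. Assume $e_E\ge1$ for all $E$, except possibly for vertical components with $c_E\notin\operatorname{supp}f$. Then
\[
\E[f'(G)\,(\xi P)(Y)\,R]=\E[f(G)\,\xi^*R].
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $\tau$ is proper, $|\psi|^r$ is locally integrable on $U$ for $\psi\in\cO_\be$. Apply Lemma~\ref{lem:loc} and H\"older's inequality.

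(ii) For $\psi\in\cO_\be$ and $A\in\cA$,
\begin{equation}\label{eq:split}
\xi^*(\psi A)=\sum_l\psi\,\xi^l\,(\beta_lA-\partial_lA)-\dv(\psi\xi)\,A .
\end{equation}
The functions $\xi^l=\xi y_l$ belong to $\cO$, and they vanish on $E$ if $\xi$ is radial along $E$. The form $\dv(\psi\xi)\,dy$ is the Lie derivative of $\psi\,dy$ along $\xi$. Since $\xi$ is logarithmic, it has the form \eqref{eq:Oe} with some regular $\tilde h$ in place of $h$. If $\xi$ is radial along $E$ with rate $\kappa_E$, differentiating \eqref{eq:Oe} gives $\tilde h\equiv\kappa_Ee_Eh$ modulo $u_E$. Thus $\psi\xi^l$ and $\kappa\psi-\dv(\psi\xi)$ belong to $\cO_{\be+1_{\mathcal C}}$.

(iii) We may take $R=\psi(Y)A$. Multiplying by a power of $\prod_{c\in\Sigma\setminus\operatorname{supp}f}(G-c)$ and using (i), we see that $R$ and $\xi^*R$ are in some $L^r$, $r>1$, on the event $\{G\in\operatorname{supp}f\}$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $s=Q\,b(P)$ and $\chi_\eps=\chi(q/\eps)\chi(s^2/\eps)$. This function has compact support in $U\cap\{s\ne0\}$, where $\psi$ and $\xi$ are smooth. Apply \eqref{eq:basic} to $\phi=\chi_\eps f(P)\psi\xi^l$ and sum over $l$. By \eqref{eq:split},
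\[
\E\big[\big(\chi_\eps f'(P)\,\xi P+f(P)\,\xi\chi_\eps\big)(Y)\,R\big]=\E[\chi_\eps(Y)f(G)\,\xi^*R].
\]
Almost surely, $\chi_\eps(Y)\to1$ and $(\xi\chi_\eps)(Y)\to0$. Moreover $|\xi\chi_\eps|\le C(|\xi||\nabla q|/q+|\xi s/s|)$. Evaluated at $Y$, this bound lies in $\Li$, by \eqref{eq:score} and because $\xi^l$ and $\xi s/s$ belong to $\cO$. Dominated convergence concludes the proof.
\end{proof}

\subsection{Integration by parts formulae}

In this subsection we put $e_E=j_E+\ord_E\Phi$, so that $F\in\cB_\be$. If $F\in L^r$, then $r(e_E-j_E)+j_E>0$ for all $E$, as in the proof of Lemma~\ref{lem:loc}, and hence $\cB_\be\subset L^r$. In particular, all $e_E\ge1$.

\begin{proof}[Proof of Theorem~\ref{thm:uncond}]
Define
\begin{equation}\label{eq:pik}
\pi_0=F,\qquad\pi_k=\xi_\star^*\big(\pi_{k-1}/b(G)\big),\qquad Z_k=b(G)^k\pi_k .
\end{equation}
Proposition~\ref{prop:adj}(ii) gives $\pi_k\in\cB_{\be-k\ba}$. So $Z_k\in\cB_\be$ has the stated integrability. Applying Proposition~\ref{prop:adj}(iii) $k$ times gives \eqref{eq:uncond} for $f\in C_c^\infty(\R\setminus\Sigma)$. For $f$ as in the theorem, let $f_\eps=f\,\chi(b^2/\eps^2)$. By Taylor's formula, $f_\eps^{(k)}$ and $f_\eps/b^k$ are uniformly bounded, and they converge off $\Sigma$. Truncation at infinity, mollification and dominated convergence now give \eqref{eq:uncond}.

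If $F\in\cP$, take $Q=1$ and $\Sigma=\{P(y):y\in U,\ \nabla P(y)=0\}$. It remains to show that this set is $\Sigma(G)$. We have
\[
\lambda_{\min}(\Gamma)\,|\nabla P(Y)|^2\le\|\D G\|^2\le\operatorname{tr}\Gamma\;|\nabla P(Y)|^2 .
\]
Since $|b(P)|\le|\xi_\star||\nabla P|$, the first inequality gives $b(G)/\|\D G\|\in\Li$, so $\Sigma(G)\subset\Sigma$. Near a critical point $y_0\in U$ we have $|\nabla P(y)|\le C|y-y_0|$, so $|\nabla P|^{-n}$ is not integrable there. The second inequality and H\"older's inequality then give $P(y_0)\in\Sigma(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Clearly (ii) implies (i), and (i) implies $\nu'\in L^1$, hence (iii). Assume (iii). Under either hypothesis of the theorem, $g_{|F|}$ is then locally bounded, so
\begin{equation}\label{eq:linear}
\E[|F|\ind{|G-c|<\eps}]=O(\eps),\qquad c\in\Sigma .
\end{equation}
Choose $Q$ divisible by the numerator of $\Phi$ as well. Near each point of $M_U$ where $P=c$, we then have
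\[
|\Phi|\,q\,|\tau^*dy|\asymp\prod_E|u_E|^{e_E-1}du,\qquad|P-c|\asymp\prod_E|u_E|^{a_E}.
\]
A vertical component contributes at least a positive multiple of $\eps^{e_E/a_E}$ to \eqref{eq:linear}, so $e_E\ge a_E$. Let $\mathcal C$ be the set of vertical components with $e_E=a_E$. Two of them cannot meet in $M_U$. Otherwise they would meet at a point of $M_U$ on no third component, and its neighbourhood would contribute at least a positive multiple of $\eps\log(1/\eps)$.

Let $s_E$ be the sum of the squares of generators of the ideal of $E$ in $M^\circ$. For $E\in\mathcal C$, the function $\chi_E=\prod_{E'\in\mathcal C\setminus\{E\}}s_{E'}/(s_E+s_{E'})$ lies in $\cO$. It equals $1$ on $E$ and vanishes on the other members of $\mathcal C$. Hence
\[
\xi=\Big(\sum_{E\in\mathcal C}\frac{b'(c_E)}{a_E}\,\chi_E\,\zeta_E\Big)^{[1]}
\]
is radial along every $E\in\mathcal C$, and $\xi P=b(P)$. The indices of $F/b(G)\in\cB_{\be-\ba}$ are $0$ on $\mathcal C$ and positive elsewhere. By Proposition~\ref{prop:adj}(ii) with $\kappa=0$, the variable $\pi=\xi^*(F/b(G))$ has all its indices at least $1$, so it is integrable. By Proposition~\ref{prop:adj}(iii), $\nu'=-g_\pi$ on $\R\setminus\Sigma$. Since $\nu$ is continuous, this identity holds on $\R$.
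\end{proof}

\section{Rational weights in $L^p$}\label{sec:Lp}

Fix $p\in[1,\infty)$ and take $\Sigma$ non-empty. We work near one point of $\Sigma$, which we translate to $0$. Write
\[
b(x)=x\,b_0(x),\qquad\omega(x)=(1+|x|)\big(1+|b_0(x)|^{-1}\big),\qquad\vartheta=x\frac{d}{dx}.
\]
Identities and bounds in $x$ are understood almost everywhere.

\subsection{Rational kernels}

\begin{definition}
A \emph{kernel} is a rational function $K(x)$ whose coefficients are rational in the signature of time and finitely many of $W^{d+1},W^{d+2},\dots$ It is a kernel \emph{for $h$} if $\E K(x)=h(x)$. For $\alpha\in\R$, we write $h\in\cK_\alpha$ if for every $\eps>0$ there are $C$, $L$ and a kernel $K$ for $h$ with
\[
\|K(x)\|_p\le C|x|^{\alpha-\eps}\omega(x)^L .
\]
\end{definition}

If $K$ is a kernel for $h$, then $K(G)\in\cR_\infty$ and $\E[K(G)\mid W]=h(G)$. Different kernels will always be built from disjoint sets of components, so that they are independent. In particular $\cK_\alpha\cK_{\alpha'}\subset\cK_{\alpha+\alpha'}$. Let $\cE$ be the span of the functions $\ind{\pm x>0}|x|^a\log^j|x|$, with $a\in\mathbb Q$ and $j\ge0$ an integer.

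\begin{lemma}\label{lem:kernels}
\begin{enumerate}
\item[(i)] For all $\eps,m>0$ there is a kernel $S$ for $\ind{x>0}$ with
\[
\|S(x)\|_p\le C(1+|x|)^L\big(|x|^{-\eps}\ind{x>0}+|x|^m\ind{x<0}\big).
\]
\item[(ii)] The functions $|x|^a\log^j|x|$ and $\ind{\pm x>0}|x|^a\log^j|x|$ belong to $\cK_a$, even with $1+|x|$ in place of $\omega(x)$.
\item[(iii)] Let $R\in\cB$ and $\varphi(s)=s^a\log^js\,\ind{0<s<1}$, with $a\ge0$ rational. Then $x\mapsto\E[R\varphi(G/x)]$ and $x\mapsto\E[R\varphi(x/G)]$ belong to $\cK_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ratio $Z$ of two independent $\chi^2_2$ variables is rational in four Brownian endpoints, and has density $(1+z)^{-2}$ on $(0,\infty)$. So, for a rational function $H(x,z)$, the kernel $(1+Z)^2H(x,Z)$ has mean $\int_0^\infty H(x,z)\,dz$ and is bounded by $\sup_{z>0}(1+z)^2|H(x,z)|$. Let $l\ge2$ be a large integer, and substitute $z=ts$ with $t=|x|^{1/l}$. Note that $1+z\le(1+t)(1+s)$.

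(i) Put $v=z^{l-1}/x-1/z$ and $H=c_I(1+v^2)^{-I}\partial_zv$, where $I\ge2$ is an integer and $c_I\int_\R(1+v^2)^{-I}dv=1$. As $z$ runs through $(0,\infty)$, the variable $v$ goes from $-\infty$ to $+\infty$ if $x>0$, and from $-\infty$ back to $-\infty$ if $x<0$. The mean is therefore $\ind{x>0}$. We have $v=v_0(s)/t$, where $v_0(s)=\operatorname{sign}(x)s^{l-1}-1/s$ satisfies $(1+s)^2|v_0'|\le C(1+v_0^2)$. It follows that
\[
(1+z)^2|H|\le C(1+t)^4\,t^{-2}(1+v^2)^{1-I}.
\]
For $x<0$ we also have $|v|\ge1/t$. Choose $l>2/\eps$, and then $I$ large.

(ii) Even powers of $x$ are rational, so for $|x|^a$ we may assume $0<a<2$. Choose $l$ with $la$ an integer. For a constant $c>0$,
\[
\int_0^\infty\frac{x^2z^{la-1}}{x^2+z^{2l}}\,dz=c|x|^a,\qquad
\int_0^\infty\frac{(x^2-1)z^{2l-1}}{(1+z^{2l})(x^2+z^{2l})}\,dz=\frac{\log|x|}{l}.
\]
The corresponding kernels are bounded by $C|x|^{a-1/l}(1+t)^2$ and $C|x|^{-1/l}(1+x^2)$. Take $l$ large and form products of these kernels and of $S(\pm x)$.

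(iii) The function $v(s)=s(1-s)/(1+s^4)$ is bounded, is positive exactly on $(0,1)$, and vanishes at $0$ and at infinity. Let $K(s)$ be the product of $S(v(s))$ and a kernel for $|s|^a\log^j|s|$ from (ii). This is a kernel for $\varphi$. If $m$ is large, then
\[
\|K(s)\|_p\le C+C\,s^{-2\eps}(1-s)^{-\eps}\ind{0<s<1}.
\]
Let $(G',R')$ be a copy of $(G,R)$ built from fresh components. Then $R'K(G'/x)$ and $R'K(x/G')$ are kernels for the two functions. For small $\eps$, H\"older's inequality and \eqref{eq:small} bound their $L^p$ norms by $C(1+|x|^{3\eps}+|x|^{-2\eps})$.
\end{proof}

Set
\[
\Pi=\bigcap_{m}(\cE+\cK_m).
\]
By Lemma~\ref{lem:kernels}(ii), every element of $\Pi$ lies in some $\cK_\alpha$, and hence $\Pi$ is an algebra. It contains $\cE$ and, by Taylor's formula, $1/b_0$. Every $h\in\Pi$ has an asymptotic expansion in powers and logarithms on each side of $0$. Moreover,
\begin{equation}\label{eq:size}
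h\in\Pi\ \text{ and }\ h=O(|x|^\alpha)\text{ at }0\qquad\Longrightarrow\qquad h\in\cK_\alpha .
\end{equation}
Indeed, write $h\in\cE+\cK_m$ with $m>\alpha$. The part in $\cE$ is $O(|x|^\alpha)$, so all its exponents are at least $\alpha$.

\subsection{Expansion of the densities}

For $R\in\cB[1/b(G)]$, Proposition~\ref{prop:adj}(iii) gives, on $\R\setminus\Sigma$,
\begin{equation}\label{eq:theta}
\vartheta g_R=g_{\widetilde R},\qquad\widetilde R=-\xi_\star^*\big(R/b_0(G)\big)-R .
\end{equation}
Iterating this identity, and using the analogous one $(bg_R)'=-g_{\xi_\star^*R}$, we see that $g_R$ is smooth off $\Sigma$.

\begin{proposition}\label{prop:exp}
If $R\in\cB[1/b(G)]$, then $g_R\in\Pi$. The expansion of $g_R$ at $0$ can be differentiated term by term.
\end{proposition}

\begin{proof}
Since $1/b\in\Pi$, we may assume $R\in\cB$. Fix an integer $m\ge1$. It suffices to prove that $b_0^Lg_R\in\cE+\cK_{m-1}$ for some $L$.

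\textbf{Step 1. A differential equation.} Write $\ba=\ba^0+\ba'$, where $\ba^0$ and $\ba'$ are the orders of $P$ and $b_0(P)$. Let $E$ be vertical with $c_E=0$. The field $\xi=(b_0(0)\zeta_E/a_E)^{[1]}$ is radial along $E$ with rate $b_0(0)/a_E$, and $\xi P=b(P)$. For $V\in\cB_\be$, put
\begin{align*}
V^+&=-\xi^*\Big(\frac{V}{b_0(G)}\Big)-\frac{e_E}{a_E}V\\
&=-\Big(\xi^*+\frac{b_0(0)e_E}{a_E}\Big)\frac{V}{b_0(G)}-\frac{e_E}{a_E}\big(b_0(G)-b_0(0)\big)\frac{V}{b_0(G)} .
\end{align*}
The function $b_0(P)-b_0(0)$ vanishes on $E$. Hence Proposition~\ref{prop:adj}(ii) gives $V^+\in\cB_{\be-\ba'+1_E}$. If all indices of $\be-\ba'$ are positive, Proposition~\ref{prop:adj}(iii) gives
\[
g_{V^+}=(\vartheta+1-e_E/a_E)\,g_V
\]
as distributions on all of $\R$. Under the same condition, \eqref{eq:theta} holds for $V$ on all of $\R$, and $\widetilde V\in\cB_{\be-\ba'}$.

Let $L=1+m\sum_{c_E=0}a_E$, and start from $b_0(G)^LR\in\cB_{\bj+L\ba'}$. Apply \eqref{eq:theta} once. Then apply $V\mapsto V^+$ exactly $ma_E$ times for each $E$ with $c_E=0$. The result lies in $\cB_{\bj+m\ba^0}=G^m\cB$. So there are a non-constant polynomial $B$ with rational roots and a variable $R'\in\cB$ such that
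\begin{equation}\label{eq:ode}
B(\vartheta)\big(b_0^Lg_R\big)=x^mg_{R'}\qquad\text{on }\R .
\end{equation}

\textbf{Step 2. Solving the equation.} Write $1/B(s)=\sum\gamma_{\varrho,j}(s-\varrho)^{-j-1}$. On $(0,\infty)$, a solution of $(\vartheta-\varrho)^{j+1}v=x^mg_{R'}$ is
\[
v_{\varrho,j}(x)=\frac1{j!}\int_0^x\Big(\frac xs\Big)^\varrho\log^j\Big(\frac xs\Big)s^{m-1}g_{R'}(s)\,ds\qquad\text{if }\varrho\le m-1 .
\]
If $\varrho>m-1$, use the same formula with $-\int_x^\infty$ in place of $\int_0^x$. Up to a constant factor, these functions are $x^{m-1}\E[R'\varphi(G/x)]$ and $x^{m-1}\E[R'\varphi(x/G)]$ respectively, where $\varphi$ is as in Lemma~\ref{lem:kernels}(iii) with $a=|m-1-\varrho|$. Therefore $\ind{x>0}v_{\varrho,j}\in\cK_{m-1}$. The difference $b_0^Lg_R-\sum\gamma_{\varrho,j}v_{\varrho,j}$ is annihilated by $B(\vartheta)$ on $(0,\infty)$, so it is a combination of the functions $x^\varrho\log^jx$. The negative half-line is treated in the same way. This proves $g_R\in\Pi$.

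By \eqref{eq:theta}, $\vartheta g_R$ also has an expansion. Integrating it against $ds/s$ between $x$ and $2x$ and comparing terms shows that it is the termwise derivative of the expansion of $g_R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The ``only if'' part of (a) is Lemma~\ref{lem:loc}. Assume now that there is a weight in $L^r$, where either $r>p$, or $r=p$ and we are in one of the cases of (b). Then $g=(-1)^k\nu^{(k)}$ is an integrable function, and
\begin{equation}\label{eq:fisher}
\int_{\{\mu>0\}}|g|^r\mu^{1-r}dx<\infty .
\end{equation}
For (a) and (b), it suffices to find $\pi\in\cR_\infty\cap L^p$ with $g_\pi=g$ almost everywhere.

\textbf{Step 1. Removing the horizontal poles.} The variable $\pi_k$ of \eqref{eq:pik} satisfies $g_{\pi_k}=g$ off $\Sigma$, and its horizontal indices are positive. Let $E$ be horizontal. The field $\xi=\zeta_E^{[0]}$ is radial along $E$ with rate $1$, and $\xi P=0$. Let $R\in\cB_\be$ have positive horizontal indices. By Proposition~\ref{prop:adj}, the variable $R+\xi^*R/e_E$ lies in $\cB_{\be+1_E}$ and has the same density as $R$ off $\Sigma$. After finitely many such steps, every horizontal index is at least $j_E$. We obtain $R_0$ and an integer $m_0$ with
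\[
b(G)^{m_0}R_0\in\cB,\qquad g_{R_0}=g\ \text{ off }\Sigma .
\]
In particular, $g$ and $\mu$ belong to $\Pi$.

In Steps 2 and 3 we construct $\pi_+\in\cR_\infty$ such that, for some $L$,
\begin{equation}\label{eq:goal}
g_{\pi_+}=g\,\ind{x>0}\ \text{ off }\Sigma,\qquad G^i\,b_0(G)^L\pi_+\in L^p\quad\text{for all }i\ge0 .
\end{equation}
Suppose first that $\mu=O(x^m)$ for all $m$ as $x\downarrow0$. Then $\ind{G>0}/G\in\Li$, and $\pi_+=S(G)R_0$ satisfies \eqref{eq:goal} if we take $m\ge m_0$ in Lemma~\ref{lem:kernels}(i). We may thus assume that
\[
\mu(x)\sim Cx^{\lambda-1}|\log x|^j\quad\text{as }x\downarrow0,
\]
with $C>0$ and $\lambda$ rational. Since $\mu$ is integrable, $\lambda>0$.

\textbf{Step 2. The exponent inequality.} We claim that there is $\alpha$ with
\begin{equation}\label{eq:alpha}
p\alpha+\lambda>0,\qquad g(x)=O(x^{\alpha+\lambda-1})\ \text{ as }x\downarrow0 .
\end{equation}
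If the expansion of $g$ on this side vanishes, take $\alpha=0$. Otherwise $|g|\sim C'x^{\gamma+\lambda-1}|\log x|^{j'}$ with $C'>0$, and \eqref{eq:fisher} gives
\[
\int_0^{1/2}x^{r\gamma+\lambda-1}|\log x|^{rj'-(r-1)j}\,dx<\infty .
\]
Thus $r\gamma+\lambda\ge0$, which implies $p\gamma+\lambda>0$ if $r>p$. If $r=p$, the same strict inequality follows provided that $pj'\ge(p-1)j$. This is clear for $p=1$. Let $F=1$, so that $g=(-1)^k\mu^{(k)}$. If $\lambda\notin\{1,\dots,k\}$, termwise differentiation gives $j'=j$. If $\lambda\in\{1,\dots,k\}$, then $\mu^{(\lambda-1)}$ is continuous, which forces $j=0$. In all cases, any $\alpha$ slightly smaller than $\gamma$ satisfies \eqref{eq:alpha}.

\textbf{Step 3. Correcting the weight on one side.} By \eqref{eq:theta}, there is $R_1\in\cB[1/b_0(G)]$ such that $g_{R_1}$ is a constant multiple of $(\vartheta-\lambda+1)^j\mu$. This operator removes the logarithms from the leading term. We can therefore normalize $R_1$ so that $g_{R_1}=x^{\lambda-1}(1+O(x^\eta))$ as $x\downarrow0$, for some $\eta>0$. Choose an integer $l\ge1$ with $l\eta>m_0$, and set
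\[
v=\ind{x>0}\big(1-x^{1-\lambda}g_{R_1}\big),\qquad h=\ind{x>0}\,x^{1-\lambda}g\sum_{i<l}v^i .
\]
Both functions are in $\Pi$. By \eqref{eq:size} and \eqref{eq:alpha}, $v^l\in\cK_{l\eta}$ and $h\in\cK_\alpha$. Summing the geometric series gives
\begin{equation}\label{eq:geom}
v^l\,g_{R_0}+h\,g_{R_1}=g\,\ind{x>0}.
\end{equation}
For a small $\eps$, take corresponding kernels $K_0$ for $v^l$ and $K_1$ for $h$. Take $S$ as in Lemma~\ref{lem:kernels}(i), with $m>|\alpha|+\eps$. Define
\[
\pi_+=K_0(G)R_0+S(G)K_1(G)R_1 .
\]
Then $\E[\pi_+\mid W]=v(G)^lR_0+h(G)R_1$, so \eqref{eq:geom} gives the first part of \eqref{eq:goal}. Furthermore, for some $L'$,
\[
\E\big[|\pi_+|^p\mid W\big]^{1/p}\le C\,\omega(G)^{L'}\Big(|G|^{m_0}|R_0|+\big(1+\ind{G>0}|G|^{\alpha-2\eps}\big)|R_1|\Big).
\]
After multiplication by a power of $b_0(G)$, the variables $\omega(G)$, $G^{m_0}R_0$ and $R_1$ lie in $\Li$. Since $p\alpha+\lambda>0$, the variable $\ind{G>0}|G|^{\alpha-2\eps}$ lies in some $L^{p'}$ with $p'>p$ when $\eps$ is small. H\"older's inequality gives the second part of \eqref{eq:goal}.

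\textbf{Step 4. Patching.} Steps 2 and 3 apply on both sides of each $c\in\Sigma$, and give variables $\pi_{c,\pm}$ satisfying the analogue of \eqref{eq:goal} with a common $L$. The polynomials $(b(x)/(x-c))^L$, $c\in\Sigma$, have no common root. Hence they have polynomial multiples $\chi_c$ with $\sum_c\chi_c=1$. Then
\[
\pi=\sum_{c\in\Sigma}\chi_c(G)\,(\pi_{c,+}+\pi_{c,-})
\]
belongs to $\cR_\infty\cap L^p$, and $g_\pi=g$ almost everywhere. This proves (a) and (b).

\textbf{Step 5. Approximating the optimal weight.} Say that a kernel is \emph{bounded} if its $L^p$ norm is bounded in $x$. The functions $\mu$ and $g$ lie in some $\cK_\alpha$. So we can choose $\omega_0=b^{2L}/(C(1+x^2)^{L'})$ such that $\omega_0\mu$ and $\omega_0g$ have bounded kernels and $0\le\omega_0\mu\le1$. Put $v=1-\omega_0\mu$. With $\pi$ as in Step~4, let
\[
\pi^{(l)}=v(G)^l\,\pi+\Big(\omega_0g\sum_{i<l}v^i\Big)(G)=\pi^\star+v(G)^l(\pi-\pi^\star).
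\]
This is a weight. Since $0\le v(G)<1$ almost surely, it converges to $\pi^\star$ in $L^p$.

The two functions $v^l$ and $\omega_0g\sum_{i<l}v^i$ have bounded kernels. In the definition of $\pi^{(l)}$, replace each of them by the average of $J$ independent copies of its kernel, built from components not used in $\pi$. The result is a weight in $\cR_\infty$. By the law of large numbers in $L^p$ at fixed $x$, followed by dominated convergence, it tends to $\pi^{(l)}$ in $L^p$ as $J\to\infty$. This proves (c).\qed

\subsection{Two examples}

\begin{example}[The assumptions \eqref{eq:hyp} are not necessary]\label{ex:laplace}
Let $T=1$, $d=4$, $Z=W_1$, $G=Z^1Z^2+Z^3Z^4$ and $F=1$. The density of $G$ is $\frac12e^{-|x|}$, so $\operatorname{sign}(G)$ is a weight of order $1$. By Theorem~\ref{thm:main}, for every finite $p$ it is an $L^p$ limit of rational weights.

On the other hand, let $h$ be any direction allowed in \eqref{eq:hyp}. Conditionally on the Brownian bridge, $\langle\D G,h\rangle$ is a polynomial in $Z$ that vanishes at $0$. Its reciprocal is not in $L^4_{\rm loc}(\R^4)$, and hence not in $W^{1,2}_{\rm loc}(\R^4)$, by the Sobolev embedding. So $1/\langle\D G,h\rangle\notin\mathbb D^{1,2}$.
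\end{example}

\begin{example}[The endpoint $r=p$ can fail]\label{ex:endpoint}
Let $X_1,X_2,X_3\in\cP$ be independent $\chi^2_4$ variables, with density $xe^{-x/2}/4$. Take $G=X_1X_2X_3$ and $F=X_2X_3$. Integration by parts in $X_1$ shows that $\frac12-1/X_1$ is a weight of order $1$. As $x\downarrow0$,
\begin{align*}
\mu(x)&=\frac x{64}\iint_{s,t>0}e^{-(s+t+x/(st))/2}\,\frac{ds\,dt}{st}\asymp x\log^2x,\\
g_{1/X_1}(x)&=\frac1{64}\iint_{s,t>0}e^{-(s+t+x/(st))/2}\,ds\,dt\longrightarrow\frac1{16}.
\end{align*}
On $\{G>\eps\}$ we have $1/X_1\le F/\eps$. Therefore $\pi^\star\in L^r$ if and only if $\int_0^{1/2}x^{1-r}|\log x|^{2-2r}dx<\infty$, that is, if and only if $r\le2$. There is a weight in $L^2$, but by Theorem~\ref{thm:main}(a) there is none in $\cR_\infty\cap L^2$.
\end{example}

\section{Greeks in the signature volatility model}\label{sec:greeks}

Let $d=2$, $\rho\in[-1,1]$ and $\bar\rho=\sqrt{1-\rho^2}$. Consider the model
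\[
dS_t=S_t\langle\sigma,\W_t\rangle(\rho\,dW^1_t+\bar\rho\,dW^2_t),
\]
where $\sigma\ne0$ has degree $m$ and does not contain the letter $\mathbf2$. By \citet[Proposition 7.2]{ARS}, the log-price is $X=\log S_T=\langle\ell^X,\W_T\rangle$, with
\[
\ell^X=\log S_0\,\varnothing-\tfrac12(\sigma\mathbin{\sqcup\!\sqcup}\sigma)\mathbf0+\rho\big(\sigma\mathbf1-\tfrac12\sigma|_{\mathbf1}\mathbf0\big)+\bar\rho\,\sigma\mathbf2 .
\]
Here $\sqcup\!\sqcup$ is the shuffle product, and $\sigma|_{\mathbf1}$ keeps the words ending in $\mathbf1$ and deletes that letter. Their numerical study finds the directions $h_2=(\D^1X,0)$ and $h_4=(0,\D^2X)$ to be stable. We prove that the corresponding weights have all moments.

\begin{proposition}
\begin{enumerate}
\item[(i)] If $|\rho|<1$, then $\|\D^2X\|^{-1}\in\Li$.
\item[(ii)] If $m\ge1$ and the coefficient $\sigma^{\mathbf1\cdots\mathbf1}$ of the word $\mathbf1^m$ is non-zero, then $\|\D^1X\|^{-1}\in\Li$ for every $\rho\in[-1,1]$.
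\end{enumerate}
In either case $\Sigma(X)=\emptyset$. For $G=X$ and every $F\in\cP$, the conditions \eqref{eq:hyp} hold with $h_4$ in case (i) and with $h_2$ in case (ii), and the resulting weights of every order belong to $\Li$.
\end{proposition}

\begin{proof}
For (i), note that $\D^2_tX=\bar\rho\langle\sigma,\W_t\rangle$ and apply Lemma~\ref{lem:gram}. For (ii), \eqref{eq:zeta} and Lemma~\ref{lem:gram} with $N=2m+1$ give
\[
\|\D^1X\|^2\ge\Lambda_N\sum_{|w|\le N}\langle\ell^X,\ad_w(\mathbf1)\otimes\W_T\rangle^2 .
\]
Take $w=\mathbf1^{2m-1}\mathbf0$. Then $\ad_w(\mathbf1)=-\ad_{\mathbf1}^{2m}(\mathbf0)$ is homogeneous of degree $2m+1$, and its only term ending in $\mathbf0$ is $-\mathbf1^{2m}\mathbf0$. The coefficient $\ell^X$ has no longer words, and its words of length $2m+1$ all come from $-\frac12(\sigma\mathbin{\sqcup\!\sqcup}\sigma)\mathbf0$. Hence
\[
\langle\ell^X,\ad_w(\mathbf1)\otimes\W_T\rangle=\frac12\binom{2m}{m}(\sigma^{\mathbf1\cdots\mathbf1})^2,
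\]
which is a non-zero constant. This proves (ii). In both cases $1/\langle\D X,h\rangle\in\mathbb D^\infty$, and the remaining claims follow.
\end{proof}

The hypothesis of (ii) is implied by the martingale condition $\rho\,\sigma^{\mathbf1\cdots\mathbf1}<0$ used by \citet{ARS}. It covers their example with perfect correlation.

\appendix
\section{Proof of Lemma~\ref{lem:gram}}\label{app}

We first show, by induction on the degree, that $\langle\ell,\W_t\rangle$ cannot vanish identically on $[0,1]$ unless $\ell=0$. Suppose that it does. The value at $t=0$ shows that $\ell$ has no constant term. We have
\[
d\langle\ell,\W_t\rangle=\langle\ell|_{\mathbf0},\W_t\rangle\,dt+\sum_{i\ge1}\langle\ell|_{\mathbf i},\W_t\rangle\circ dW^i_t .
\]
The martingale part vanishes, so $\ell|_{\mathbf i}=0$ for $i\ge1$ by induction. The drift then gives $\ell|_{\mathbf0}=0$, and so $\ell=0$.

By compactness of the unit sphere, the Paley--Zygmund inequality and Brownian scaling, there is now $c\in(0,1)$ such that
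\[
\PP\Big(\int_0^h\langle\ell,\W_t\rangle^2dt\ge c\,h^{2N+1}|\ell|^2\Big)\ge c
\]
for all $0<h\le1$ and all $\ell$ of degree at most $N$.

Let $|\ell|=1$. For an integer $J\ge T$, put $h=T/J$ and $t_i=ih$. By Chen's identity, $\langle\ell,\W_t\rangle=\langle\ell_i,\W_{t_i,t}\rangle$ for $t\ge t_i$, where $\ell_i$ depends only on the path up to time $t_i$. Moreover $|\ell_i|\ge1/H$, where $H\in\Li$ is the supremum over $t\le T$ of the norm of left multiplication by $\W_t^{-1}$ on the truncated tensor algebra. Conditioning successively at the times $t_i$ gives
\[
\PP\Big(\int_0^T\langle\ell,\W_t\rangle^2dt<c\,h^{2N+1}J^{-2}\Big)\le(1-c)^J+\PP(H>J).
\]
The right-hand side decays faster than any power of $J$, uniformly in $\ell$. By \citet[Lemma 2.3.1]{Nualart}, the determinant of the matrix $\big(\int_0^T\W^v_t\W^w_t\,dt\big)_{|v|,|w|\le N}$ has negative moments of all orders. Its entries lie in $\Li$, so the same is true of its smallest eigenvalue $\Lambda_N$.\qed

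\end{document}
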